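\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\New}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\title{On the determination of ellipsoids by their intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ellipsoid of $\Rset^n$ has $n$ semi-axes and $n$ nontrivial intrinsic
volumes. Gusakova and Zaporozhets conjectured that the intrinsic volumes
determine the semi-axes. Petrov and Tarasov proved this for $n=3$.
We prove the conjecture in every dimension, by replacing a rank condition on
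a matrix of hyperelliptic integrals with a pair of polynomial identities.
We also obtain a stability estimate with the optimal H\"older exponent,
and we extend the uniqueness to ellipsoids of a Hilbert space.

\medskip\noindent
\emph{Keywords:} ellipsoid, intrinsic volume, Steiner polynomial,
hyperelliptic integral.

\noindent
\emph{MSC:} 52A20, 52A39, 33E05.
\end{abstract}

\section{Introduction}

The intrinsic volumes $V_1,\ldots,V_n$ are the basic numerical invariants of
a convex body of $\Rset^n$. Up to a constant factor, $V_k$ is the mean volume
of the $k$-dimensional shadows of the body, so the list contains the mean
width, the surface area, and the volume. By Hadwiger's theorem, these numbers
fix the value of every continuous valuation that is invariant under rigid
motions~\cite{Schneider}.

Up to congruence, ellipsoids depend on exactly $n$ parameters.
Can those parameters be recovered from $V_1,\ldots,V_n$?
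Gusakova and Zaporozhets conjectured that they can; see~\cite{PT}.
The planar case is elementary. Petrov and Tarasov~\cite{PT} settled the case
$n=3$. Myroshnychenko, Tatarko, and Yaskin~\cite{MTY} solved the analogous
problem for \emph{dual} volumes in any dimension, by reducing it to a moment
problem, and deduced a second proof of the case $n=3$.
Gusakova, Spodarev, and Zaporozhets~\cite{GSZ} expressed all the intrinsic
volumes of an ellipsoid as one-dimensional integrals.
To our knowledge, the conjecture has remained open for every $n\ge4$.

The difficulty can be described as follows. Let $a_1,\ldots,a_n$ be the
semi-axes, and set
\[
p(s)=\prod_{i=1}^n(1+a_i^2s)=\sum_{l=0}^n p_ls^l .
\]
Even local uniqueness raises the question of whether the matrix
$(\partial V_k/\partial p_j)$ has full rank. Its entries are hyperelliptic
integrals. When $n=3$, the relevant rows are sequences of moments of a positive
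weight, and the classical inequalities between moments suffice.
When $n\ge4$, the integrand of each intermediate row changes as the row
crosses the diagonal, so the matrix is no longer a moment matrix.

Our strategy has a parallel in the work of Ram\'{\i}rez-Ros~\cite{RR} on
periodic billiard trajectories inside ellipsoids. There, periodicity is a rank
condition on a Hankel matrix built from the square root of a polynomial, and
the minors are intractable. He reads a linear combination of columns as a
polynomial, truncates at the critical degree, and arrives at a polynomial
identity, which he analyses through real roots and elementary symmetric
functions. In our matrix, a suitable combination of three
consecutive rows is encoded by two polynomials in $\sqrt s$, obtained by
truncating $p$. Since the roots of $p$ are real, a rescaling makes both
polynomials positive. No determinant has to be computed, and the resulting
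inequalities are global. We conclude with the maximal ratio argument that is
familiar from the theories of gross substitutes~\cite{ABH} and of
M-functions~\cite{Rheinboldt}.

We will prove the following results.
\begin{itemize}
\item
Two ellipsoids with the same intrinsic volumes are congruent, in any dimension
(Theorem~\ref{thm:Main}).
\item
If the logarithms of the intrinsic volumes of two ellipsoids of $\Rset^n$
differ by at most $d$, then the logarithms of their coefficients $p_l$ differ
by at most $256nd$ (Theorem~\ref{thm:Stability}). The logarithms of the
semi-axes differ by $O(d^{1/n})$, uniformly in the shape, and the exponent
$1/n$ is optimal.
\item
Uniqueness also holds for ellipsoids of a Hilbert space with square-summable
semi-axes (Theorem~\ref{thm:Hilbert}).
\end{itemize}

Section~\ref{sec:Preliminaries} collects the known facts that we need.
The matrix is computed in Section~\ref{sec:Matrix}, and the polynomial
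identities are derived in Section~\ref{sec:Polynomial}. The conjecture is
proved in Section~\ref{sec:Finite}. Sections~\ref{sec:Stability}
and~\ref{sec:Infinite} deal with stability and with infinite dimensions.

\section{Preliminaries}
\label{sec:Preliminaries}

Let $B$ be the unit ball of $\Rset^n$ and $\kappa_k=\pi^{k/2}/\Gamma(1+k/2)$.
The \emph{intrinsic volumes} of a compact convex set $K\subset\Rset^n$ are
defined by the Steiner formula
\[
\operatorname{vol}(K+\varepsilon B)=
\sum_{k=0}^n\kappa_{n-k}V_k(K)\,\varepsilon^{n-k},\qquad\varepsilon\ge0 .
\]
They do not depend on the ambient space, they are monotone under inclusion,
and $V_k(K)>0$ if and only if $k\le\dim K$. If $K$ has smooth boundary with
positive curvature, support function $h$, and principal radii of curvature
$r_1,\ldots,r_{n-1}$, then
\begin{equation}\label{eq:Curvature}
V_k(K)=\frac1{k\kappa_{n-k}}\int_{S^{n-1}}
h\,\sigma_{k-1}(r_1,\ldots,r_{n-1})\rmd u,\qquad 1\le k\le n,
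\end{equation}
where $\sigma_l$ is the elementary symmetric polynomial of degree $l$.
The eigenvalues of the Hessian $D^2h(u)$ at a unit vector $u$ are
$r_1,\ldots,r_{n-1},0$. These facts can be found in~\cite{Schneider}.

\begin{defi}
The \emph{axial polynomial} of an $n$-dimensional ellipsoid with semi-axes
$a_1\ge\cdots\ge a_n>0$ is $p(s)=\prod_{i=1}^n(1+x_is)$, where $x_i=a_i^2$.
\end{defi}

The axial polynomial determines the ellipsoid up to congruence.
We always write $p_l$ for the coefficient of $s^l$ in $p(s)$, so that here
$p_l=\sigma_l(x_1,\ldots,x_n)$.

\begin{defi}
$\Pos_n$ is the set of polynomials of degree $n$ with $p_0,\ldots,p_n>0$,
and $\New_n$ is the set of those $p\in\Pos_n$ for which the sequence $l!\,p_l$
is log-concave.
\end{defi}

Newton's inequalities~\cite{HLP} say that $p_l/\binom nl$ is log-concave when
all the roots of $p\in\Pos_n$ are real. The sequences $n!/(n-l)!$ and $1/l!$
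are log-concave too. Hence axial polynomials belong to $\New_n$, and the
coefficients of any $p\in\New_n$ form a log-concave sequence.
The class $\New_n$ is invariant under the rescalings $p(s)\mapsto p(\rho s)$,
$\rho>0$.

The next formula is a rewriting of the one in~\cite{GSZ}.
We include a proof for completeness.

\begin{pro}\label{pro:Integral}
If $E$ is an ellipsoid with axial polynomial $p$ and $1\le k\le n$, then
\begin{equation}\label{eq:Integral}
V_k(E)=\frac{\kappa_k}2\int_0^\infty\frac{s^{-k/2}}{p(s)^{3/2}}
\sum_{l<k\le j}(j-l)\,p_lp_j\,s^{l+j}\,\frac{\rmd s}s .
\end{equation}
\end{pro}

\begin{proof}
\textit{Step 1: The radii of curvature.}
If $X=\operatorname{diag}(x_1,\ldots,x_n)$, then $h(u)^2=u^TXu$ and
$hD^2h=X-Xuu^TX/h^2$. The formula for the determinant of a rank-one
perturbation gives
\[
\det(I+w\,hD^2h)=h^{-2}\sum_{i=1}^nx_iu_i^2\,\frac{p(w)}{1+x_iw}.
\]
Let $c_i$ be the coefficient of $w^{k-1}$ in $x_ip(w)/(1+x_iw)$.
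Comparing coefficients, we get
$h\,\sigma_{k-1}(r_1,\ldots,r_{n-1})=h^{-k}\sum_ic_iu_i^2$.

\textit{Step 2: Reduction to one variable.}
We compute $\int_{\Rset^n}y_i^2h(y)^{-k}\rme^{-|y|^2}\rmd y$ twice: in polar
coordinates, and by means of
$\Gamma(k/2)h^{-k}=\int_0^\infty s^{k/2-1}\rme^{-sh^2}\rmd s$. This yields
\[
\int_{S^{n-1}}u_i^2h^{-k}\rmd u=\frac{k\kappa_k\kappa_{n-k}}2
\int_0^\infty\frac{s^{k/2}}{(1+x_is)\sqrt{p(s)}}\,\frac{\rmd s}s .
\]
Thus, by~(\ref{eq:Curvature}),
\[
V_k(E)=\frac{\kappa_k}2\int_0^\infty\frac{s^{k/2}}{\sqrt{p(s)}}
\sum_{i=1}^n\frac{c_i}{1+x_is}\,\frac{\rmd s}s .
\]

\textit{Step 3: Elimination of the roots.}
We have
\begin{align*}
\sum_{i=1}^n\frac{x_i\,p(w)p(s)}{(1+x_iw)(1+x_is)}
&=\frac{wp'(w)p(s)-sp'(s)p(w)}{w-s}\\
&=\sum_{l<j}(j-l)\,p_lp_j\sum_{m=l}^{j-1}w^ms^{l+j-1-m}.
\end{align*}
The coefficients of $w^{k-1}$ show that
$p(s)\sum_ic_i/(1+x_is)=\sum_{l<k\le j}(j-l)p_lp_js^{l+j-k}$,
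and~(\ref{eq:Integral}) follows.
\end{proof}

\section{On the matrix formulation of the problem}
\label{sec:Matrix}

We will need to deform axial polynomials without keeping their roots real.
For that reason, we first extend the intrinsic volumes to the whole cone
$\Pos_n$, $n\ge1$.

\begin{defi}
Given $p\in\Pos_n$ and $0\le k\le n$, we define the truncations
\[
A_k(s)=\sum_{l<k}(k-l)\,p_ls^l,\qquad B_k(s)=\sum_{l>k}(l-k)\,p_ls^l,
\]
and, for any $t>0$, the number
\begin{equation}\label{eq:v}
v_k(p)=t^{-k/2}\sqrt{p(t)}
-\frac12\int_0^t\frac{s^{-k/2}B_k(s)}{\sqrt{p(s)}}\,\frac{\rmd s}s
-\frac12\int_t^\infty\frac{s^{-k/2}A_k(s)}{\sqrt{p(s)}}\,\frac{\rmd s}s .
\end{equation}
\end{defi}

The integrals converge, because $B_k=O(s^{k+1})$ at the origin, whereas
$A_k=O(s^{k-1})$ and $p\ge p_ks^k$ at infinity. They depend smoothly on the
coefficients of $p$. The identity $A_k-B_k=kp-sp'$ implies that the
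derivative of~(\ref{eq:v}) with respect to $t$ vanishes, so $v_k(p)$ does not
depend on $t$. Since $A_0=B_n=0$, the limits $t\to0$ and $t\to\infty$ give
\begin{equation}\label{eq:Ends}
v_0(p)=\sqrt{p_0},\qquad v_n(p)=\sqrt{p_n}.
\end{equation}
Moreover, for any $c,\rho>0$,
\begin{equation}\label{eq:Scaling}
v_k(cp)=\sqrt c\,v_k(p),\qquad
v_k\big(p(\rho\,\cdot)\big)=\rho^{k/2}v_k(p).
\end{equation}
We write $\partial_j=\partial/\partial p_j$.

\begin{lem}\label{lem:Derivatives}
If $p\in\Pos_n$ and $0\le j,k\le n$, then
\begin{align}
\partial_jv_k&=\frac14\int_0^\infty
\frac{s^{j-k/2}A_k(s)}{p(s)^{3/2}}\,\frac{\rmd s}s
&&\text{for } j\ge\max(k,1),\label{eq:DA}\\
\partial_jv_k&=\frac14\int_0^\infty
\frac{s^{j-k/2}B_k(s)}{p(s)^{3/2}}\,\frac{\rmd s}s
&&\text{for } j\le\min(k,n-1).\label{eq:DB}
\end{align}
In particular, each $v_k$ is a non-decreasing function of every coefficient.
\end{lem}

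\begin{proof}
We differentiate~(\ref{eq:v}) with $t$ fixed. The result does not depend
on~$t$, and the first term contributes $t^{j-k/2}/\big(2\sqrt{p(t)}\big)$.

Let $j\ge\max(k,1)$. Then $j-k/2>0$, so the contributions of the first two
terms are $O(t^{j-k/2})$ and vanish as $t\to0$. The polynomial $A_k$ does not
involve $p_j$, so the third term contributes
$\frac14\int_t^\infty s^{j-k/2-1}A_kp^{-3/2}\rmd s$.
This proves~(\ref{eq:DA}).

Let $j\le\min(k,n-1)$. Then $j-(k+n)/2<0$, so the contributions of the first
and third terms are $O(t^{j-(k+n)/2})$ and vanish as $t\to\infty$. The
polynomial $B_k$ does not involve $p_j$, so the second term contributes
$\frac14\int_0^ts^{j-k/2-1}B_kp^{-3/2}\rmd s$. This proves~(\ref{eq:DB}).
\end{proof}

\begin{pro}\label{pro:v}
The numbers $v_k(p)$ are positive for all $p\in\Pos_n$.
If $p$ is the axial polynomial of $E$, then $V_k(E)=\kappa_kv_k(p)$ for
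$k=0,\ldots,n$.
\end{pro}

\begin{proof}
The cases $k=0$ and $k=n$ follow from~(\ref{eq:Ends}). Let $0<k<n$.
By~(\ref{eq:Scaling}) and Euler's identity, $v_k=2\sum_jp_j\partial_jv_k$.
We use~(\ref{eq:DA}) for $j\ge k$ and~(\ref{eq:DB}) for $j<k$, and we note that
\[
A_k(s)\sum_{j\ge k}p_js^j+B_k(s)\sum_{l<k}p_ls^l
=\sum_{l<k\le j}(j-l)\,p_lp_j\,s^{l+j}.
\]
Therefore $\kappa_kv_k(p)$ is the right-hand side of~(\ref{eq:Integral}),
which is positive.
\end{proof}

\begin{example}
Set $N_\alpha=\int_0^\infty s^{\alpha-1}p(s)^{-3/2}\rmd s$.
By~(\ref{eq:Ends}), the Jacobian matrix is invertible if and only if the block
$(4\partial_jv_k)_{0<k,j<n}$ is. For $n=3$, this block has determinant
$p_0p_3(N_{1/2}N_4-N_{3/2}N_3)$, which is positive because $N_\alpha$ is
strictly log-convex in $\alpha$. For $n=4$, the block is
\[
\begin{pmatrix}
p_0N_{1/2}&p_0N_{3/2}&p_0N_{5/2}\\
p_3N_3+2p_4N_4&2p_0N_1+p_1N_2&2p_0N_2+p_1N_3\\
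p_4N_{7/2}&p_4N_{9/2}&p_4N_{11/2}
\end{pmatrix},
\]
and the sign of its determinant is no longer apparent. In any case,
invertibility would only give local uniqueness.
\end{example}

\section{A polynomial formulation}
\label{sec:Polynomial}

Instead of computing minors, we combine three consecutive rows.
Throughout this section $0<k<n$, and $p_{-1}=p_{n+1}=0$.

\begin{defi}
We set $\Lambda_k=2v_k-v_{k-1}-v_{k+1}$. We say that $p\in\Pos_n$ is
\emph{$k$-peaked} when
$p_0\le\cdots\le p_{k-1}\le p_k\ge p_{k+1}\ge\cdots\ge p_n$.
\end{defi}

The $k$-peaked polynomials form a convex cone. The functional $\Lambda_k$ is
governed by two polynomials in $\sqrt s$, namely
\[
R^+=sA_{k-1}-2\sqrt s\,A_k+A_{k+1},\qquad
R^-=sB_{k-1}-2\sqrt s\,B_k+B_{k+1}.
\]

\begin{lem}\label{lem:Identities}
For any $p\in\Pos_n$,
\begin{align}
R^+(s)&=(\sqrt s-1)^2A_k(s)+\sum_{l=0}^{k}(p_l-p_{l-1})\,s^l,
\label{eq:Rplus}\\
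R^-(s)&=(\sqrt s-1)^2B_k(s)+\sum_{l=k+1}^{n+1}(p_{l-1}-p_l)\,s^l.
\label{eq:Rminus}
\end{align}
If $p$ is $k$-peaked, then $R^\pm(s)>0$ for all $s>0$.
\end{lem}

\begin{proof}
We have $R^+-(\sqrt s-1)^2A_k=(A_{k+1}-A_k)-s(A_k-A_{k-1})$, and the same
relation links $R^-$ with the polynomials $B_k$. The identities follow from
$A_{k+1}-A_k=\sum_{l\le k}p_ls^l$ and $B_{k+1}-B_k=-\sum_{l>k}p_ls^l$.
If $p$ is $k$-peaked, all the terms in~(\ref{eq:Rplus}) and~(\ref{eq:Rminus})
are non-negative, and the terms $p_0$ and $p_ns^{n+1}$ are positive.
\end{proof}

\begin{thm}\label{thm:Signs}
If $p\in\Pos_n$ is $k$-peaked, then $\Lambda_k(p)>0$, and
$\partial_j\Lambda_k(p)<0$ for all $j\ne k$.
\end{thm}

\begin{proof}
We use~(\ref{eq:v}) with $t=1$ for the indices $k-1$, $k$, and $k+1$.
The terms $\sqrt{p(1)}$ cancel, and we are left with
\begin{equation}\label{eq:Lambda}
\Lambda_k(p)=
\frac12\int_0^1\frac{s^{-(k+1)/2}R^-(s)}{\sqrt{p(s)}}\,\frac{\rmd s}s+
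\frac12\int_1^\infty\frac{s^{-(k+1)/2}R^+(s)}{\sqrt{p(s)}}\,\frac{\rmd s}s .
\end{equation}
If $j\ge k+1$, formula~(\ref{eq:DA}) applies to all three indices.
If $j\le k-1$, formula~(\ref{eq:DB}) does. Hence
\[
\partial_j\Lambda_k(p)=-\frac14\int_0^\infty
\frac{s^{j-(k+1)/2}R^\pm(s)}{p(s)^{3/2}}\,\frac{\rmd s}s,
\]
where $\pm$ is the sign of $j-k$. Both claims now follow from
Lemma~\ref{lem:Identities}.
\end{proof}

\begin{cor}\label{cor:Comparison}
Let $p,q\in\New_n$. Assume that $q_j/p_j$ attains its maximum $c$ at an index
$0<k<n$, and that $p_{k-1}=p_k$. Then
\[
\Lambda_k(q)\ge\sqrt c\,\Lambda_k(p)>0 .
\]
\end{cor}

\begin{proof}
The coefficients of $p$ are log-concave and $p_{k-1}=p_k$, so $p$ is
$k$-peaked. The choice of $k$ implies that
\[
q_k/q_{k-1}\ge p_k/p_{k-1}=1,\qquad q_{k+1}/q_k\le p_{k+1}/p_k\le1 .
\]
The coefficients of $q$ are log-concave too, so $q$ is also $k$-peaked.
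Thus the whole segment from $cp$ to $q$ consists of $k$-peaked polynomials.
Along it, the $k$-th coefficient is constant and the others do not increase.
Theorem~\ref{thm:Signs} and~(\ref{eq:Scaling}) give
$\Lambda_k(q)\ge\Lambda_k(cp)=\sqrt c\,\Lambda_k(p)>0$.
\end{proof}

The condition $p_{k-1}=p_k$ is only a normalization. It is achieved by
replacing $p(s)$ and $q(s)$ with $p(\rho s)$ and $q(\rho s)$, where
$\rho=p_{k-1}/p_k$. This changes neither the ratios $q_j/p_j$ nor the ratios
$v_j(q)/v_j(p)$.

\section{The finite-dimensional case}
\label{sec:Finite}

\begin{thm}\label{thm:Main}
The map $p\mapsto(v_0(p),\ldots,v_n(p))$ is injective on $\New_n$.
Consequently, two finite-dimensional ellipsoids with the same intrinsic volumes
are congruent.
\end{thm}

\begin{proof}
Assume that $p,q\in\New_n$ are different and that $v_j(p)=v_j(q)$ for all $j$.
Exchanging them if necessary, we may assume that $c=\max_jq_j/p_j>1$.
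By~(\ref{eq:Ends}), $p_0=q_0$ and $p_n=q_n$, so the maximum is attained at an
index $0<k<n$. We normalize so that $p_{k-1}=p_k$.
Then Corollary~\ref{cor:Comparison} gives
\[
\Lambda_k(p)=\Lambda_k(q)\ge\sqrt c\,\Lambda_k(p)>\Lambda_k(p),
\]
which is absurd.

Two ellipsoids with the same intrinsic volumes have the same dimension, which
is the last index $k$ with $V_k>0$. By Proposition~\ref{pro:v} and the first
claim, they have the same axial polynomial.
\end{proof}

The same argument answers the question about the rank.

\begin{pro}
The matrix $(\partial_jv_k)_{0\le k,j\le n}$ is invertible at every
$p\in\New_n$. The Jacobian determinant of
$(a_1,\ldots,a_n)\mapsto(V_1,\ldots,V_n)$ vanishes if and only if two semi-axes
coincide.
\end{pro}

\begin{proof}
Let $w=(w_0,\ldots,w_n)$ be a non-zero vector in the kernel.
By~(\ref{eq:Ends}), $w_0=w_n=0$. Changing its sign if necessary,
$c=\max_jw_j/p_j$ is positive and is attained at some $0<k<n$.
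After multiplying $p_j$ and $w_j$ by $\rho^j$, we may assume that $p$ is
$k$-peaked. Theorem~\ref{thm:Signs} and Euler's identity give the contradiction
\[
0=\sum_jw_j\,\partial_j\Lambda_k\ge c\sum_jp_j\,\partial_j\Lambda_k
=\frac c2\,\Lambda_k(p)>0 .
\]
Since $v_0$ depends only on $p_0$, the block with $k,j\ge1$ is invertible too.
Finally, the Jacobian determinant of $(x_1,\ldots,x_n)\mapsto(p_1,\ldots,p_n)$
is the Vandermonde determinant, up to sign.
\end{proof}

\section{Stability}
\label{sec:Stability}

We begin with a quantitative version of the inequality $\Lambda_k>0$.

\begin{lem}\label{lem:Bounds}
If $p\in\New_n$, $0<k<n$, and $p_{k-1}=p_k$, then
\[
v_k(p)\le\frac53\,k^{1/4}\sqrt{p_k},\qquad
\Lambda_k(p)\ge\frac{\sqrt{p_k}}{19\,k^{3/4}}\ge\frac{v_k(p)}{32k}.
\]
\end{lem}

\begin{proof}
\textit{Step 1: An upper bound for $p$.}
The sequence $l!\,p_l$ is log-concave, and the quotient of its terms $k$ and
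$k-1$ equals $k$. Hence $l!\,p_l\le k!\,p_k\,k^{l-k}$ for all $l$.
Since $k!\le\rme\,k^{k+1/2}\rme^{-k}$, we get
\[
p(s)\le\rme\sqrt k\,p_k\,\rme^{k(s-1)},\qquad s>0 .
\]
In particular, $p(1)\le\rme\sqrt k\,p_k$. The first claim follows, because
$v_k(p)\le\sqrt{p(1)}$ by~(\ref{eq:v}).
Now let $s=\rme^\theta$ with $0\le\theta\le k^{-1/2}$.
Then $k(s-1)\le k\theta+k\theta^2\le k\theta+1$, so
$p(s)\le\rme^2\sqrt k\,p_ks^k$.

\textit{Step 2: A lower bound for $R^+$.}
The weights $\omega_l=(p_l-p_{l-1})/p_k$, $0\le l\le k$, are non-negative and
add up to one. Summation by parts gives
\[
\sum_{l=0}^k(k-l)\,\omega_l=\sum_{l<k}\frac{p_l}{p_k}\le\rme\sqrt k .
\]
By~(\ref{eq:Rplus}) and Jensen's inequality,
\[
R^+(s)\ge p_ks^k\sum_{l=0}^k\omega_l\,\rme^{-(k-l)\theta}
\ge p_ks^k\exp\big(-\rme\sqrt k\,\theta\big).
\]

\textit{Step 3: Integration.}
We keep only the range $0\le\theta\le k^{-1/2}$ in~(\ref{eq:Lambda}), and we
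set $y=\sqrt k\,\theta$. Since $s^{-1/2}\ge\rme^{-y/2}$, we obtain
\[
\Lambda_k(p)\ge\frac{\sqrt{p_k}}{2\rme\,k^{3/4}}
\int_0^1\exp\big(-(\rme+\tfrac12)y\big)\rmd y .
\]
The last integral exceeds $0.29$, and $0.29/(2\rme)>1/19$.
Finally, $19\cdot5/3<32$.
\end{proof}

\begin{pro}\label{pro:Local}
Let $p,q\in\New_n$ and $g_j=\log\big(v_j(q)/v_j(p)\big)$.
If $q_j/p_j$ attains its maximum $c$ at an index $0<k<n$, then
\[
\sqrt c\le\rme^{g_k}(1+64k\delta),\qquad
\delta=\max(0,\,g_k-g_{k-1},\,g_k-g_{k+1}).
\]
\end{pro}

\begin{proof}
We normalize so that $p_{k-1}=p_k$, and we write $v_j=v_j(p)$.
We know that $v_{k-1}+v_{k+1}<2v_k$, because $\Lambda_k(p)>0$. Therefore,
\begin{align*}
\rme^{-g_k}\Lambda_k(q)
&=\Lambda_k(p)+(1-\rme^{g_{k-1}-g_k})\,v_{k-1}
 +(1-\rme^{g_{k+1}-g_k})\,v_{k+1}\\
&\le\Lambda_k(p)+2\delta v_k\le(1+64k\delta)\,\Lambda_k(p),
\end{align*}
by Lemma~\ref{lem:Bounds}. It remains to apply Corollary~\ref{cor:Comparison}.
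\end{proof}

\begin{thm}\label{thm:Stability}
Let $E$ and $F$ be $n$-dimensional ellipsoids with axial polynomials $p$ and
$q$, and semi-axes $a_1\ge\cdots\ge a_n$ and $b_1\ge\cdots\ge b_n$. Set
\[
d=\max_{1\le k\le n}\left|\log\frac{V_k(F)}{V_k(E)}\right|,\qquad
D=\max_{1\le j\le n}\left|\log\frac{q_j}{p_j}\right| .
\]
Then:
\begin{enumerate}
\item $2d\le D\le256\,nd$.
\item If $r:=(\rme^{256nd}-1)^{1/n}<1$, then
\[
\left|\log\frac{b_i}{a_i}\right|\le n\log\frac{1+r}{1-r},\qquad i=1,\ldots,n .
\]
\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: The coefficients.}
We have $\rme^{-D}p_j\le q_j\le\rme^Dp_j$ for all $j$. The monotonicity in
Lemma~\ref{lem:Derivatives} and~(\ref{eq:Scaling}) give $d\le D/2$.
For the other bound, we may assume that $D=\log(q_k/p_k)$ for some $k\ge1$,
exchanging $E$ and $F$ if necessary. If $k=n$, then $D\le2d$
by~(\ref{eq:Ends}). If $k<n$, Proposition~\ref{pro:Local} applies with
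$\delta\le2d$, so
\[
D\le2d+2\log(1+128kd)\le256\,nd .
\]

\textit{Step 2: The semi-axes.}
This is the classical argument on the relative continuity of roots;
compare with~\cite{Ostrowski}. Set $P(z)=\prod_i(z-a_i^2)$ and
$Q(z)=\prod_i(z-b_i^2)$. The first item implies that $|q_j-p_j|\le r^np_j$.
Thus any complex root $z$ of $P+\tau(Q-P)$, $0\le\tau\le1$, satisfies
\[
\prod_{i=1}^n|z-a_i^2|\le r^n\prod_{i=1}^n(|z|+a_i^2).
\]
Hence $\log|z|$ lies within distance $L=\log\frac{1+r}{1-r}$ of some
$\log a_i^2$. As $\tau$ varies, the $n$ numbers $\log|z|$ move continuously in
a union of $n$ intervals of length $2L$, so each connected component of this
union contains a constant number of them. It follows that $\log a_i^2$ and
$\log b_i^2$ lie in the same component, whose length is at most $2nL$.
\end{proof}

We do not claim that the linear growth in $n$ of the constant in the first item
is optimal. However, the exponent $1/n$ in the second item cannot be improved.
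The examples come from the polynomials that describe the billiard trajectories
of minimal elliptic period in~\cite[Section~5]{RR}.

\begin{example}
Let $P$ be a monic polynomial of degree $n$ such that $P(0)\ne0$ and both $P$
and $P-P(0)$ have only real roots, say $\alpha_i$ and $\beta_i$. One may take
$P(x)=2^{1-n}T_n(x-1)$, where $T_n$ is the Chebyshev polynomial. For $n=3$, one
may also take the roots $\{1,2,6\}$ and $\{0,4,5\}$ that appear in~\cite{RR}.
For small $\varepsilon>0$, consider the ellipsoids with
$a_i^2=1+\varepsilon\alpha_i$ and $b_i^2=1+\varepsilon\beta_i$. Then
\[
\prod_{i=1}^n(z-a_i^2)-\prod_{i=1}^n(z-b_i^2)=\varepsilon^nP(0),
\]
so $p_j=q_j$ for $j<n$ and $|p_n-q_n|=\varepsilon^n|P(0)|$.
Therefore $d\le D/2=O(\varepsilon^n)$, while the semi-axes differ by a quantity
of exact order $\varepsilon$.
\end{example}

\section{The infinite-dimensional case}
\label{sec:Infinite}

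Let $a_1\ge a_2\ge\cdots>0$ be a sequence with $\sum_ia_i^2<\infty$, and let
\[
E=\Big\{y\in\ell^2:\sum_{i\ge1}y_i^2/a_i^2\le1\Big\}.
\]
Intrinsic volumes in Hilbert space go back to Sudakov~\cite{Sudakov} and
Chevet~\cite{Chevet}. In our case, $V_k(E)=\lim_{m\to\infty}V_k(E_m)$, where
$E_m$ is the section of $E$ by the first $m$ coordinates. We call
$p(s)=\prod_{i\ge1}(1+a_i^2s)$ the \emph{axial function} of $E$. It is entire,
its coefficients are positive, and $l!\,p_l$ is log-concave, being a limit of
log-concave sequences. We define $v_k(p)$ by~(\ref{eq:v}) with $t=1$.

\begin{lem}\label{lem:Limit}
Let $p$ and $q$ be axial functions, the first one being that of $E$. Then:
\begin{enumerate}
\item $V_k(E)=\kappa_kv_k(p)$, and the second relation in~(\ref{eq:Scaling})
holds.
\item $\sqrt{p_k}/(38k^{3/4})\le v_k(p)\le\frac53k^{1/4}\sqrt{p_k}$ for all
$k\ge1$.
\item The conclusion of Proposition~\ref{pro:Local} holds whenever $q_j/p_j$
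attains its maximum at an index $k\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p^{(m)}\in\Pos_m$ be polynomials with $p^{(m)}(0)=1$ whose coefficients
increase to those of $p$. Then $v_k(p^{(m)})\to v_k(p)$ by dominated
convergence. Indeed, in~(\ref{eq:v}) the truncations of $p^{(m)}$ are bounded
by those of $p$, and $p^{(m)}(s)\ge\max(1,p_ks^k/2)$ for large $m$.
This applies to the axial polynomials of the sections $E_m$, which gives the
first item. It also applies to the Taylor polynomials of $p$ and $q$, which
belong to $\New_m$. Thus the third item follows from
Proposition~\ref{pro:Local}. The second one follows from
Lemma~\ref{lem:Bounds} and the inequality $v_k\ge\Lambda_k/2$, because
$v_k/\sqrt{p_k}$ is invariant under rescalings.
\end{proof}

The ratio $q_j/p_j$ need not attain its supremum any more.
We get around this by dilating one of the two ellipsoids slightly.

\begin{thm}\label{thm:Hilbert}
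Two ellipsoids of $\ell^2$ with square-summable semi-axes and the same
intrinsic volumes have the same semi-axes.
\end{thm}

\begin{proof}
An ellipsoid is finite-dimensional if and only if some intrinsic volume
vanishes. By Theorem~\ref{thm:Main}, we may therefore assume that both
ellipsoids are infinite-dimensional. Let $p$ and $q$ be their axial functions,
so $v_j(p)=v_j(q)$ for all $j$. Set $f_j=\log(q_j/p_j)$. Then $f_0=0$, and the
second item of Lemma~\ref{lem:Limit} gives $|f_j|\le2\log(64j)$ for $j\ge1$.

Assume that $p\ne q$. Exchanging them if necessary,
$M:=\sup_jf_j\in(0,\infty]$. For each $b>0$, the sequence $f_j-bj$ attains its
maximum $M_b$ at some index $k=k(b)$, and $M_b\to M$ as $b\to0$.
For small $b$ we have $M_b>0$, so $k\ge1$. We apply the third item of
Lemma~\ref{lem:Limit} to the axial functions $p(\rme^bs)$ and $q(s)$.
For this pair, $c=\rme^{f_k-bk}$, $g_j=-bj/2$, and $\delta=b/2$. Hence
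\begin{equation}\label{eq:Final}
\rme^{f_k/2}\le1+32\,bk .
\end{equation}
Since $bk=f_k-M_b<f_k$, we get $\rme^{f_k/2}\le1+32f_k$. Thus $f_k$ is bounded
independently of $b$, and $M<\infty$ because $M_b\le f_k$. It follows that
$bk\le M-M_b\to0$ and $f_k\to M$ as $b\to0$. Then~(\ref{eq:Final}) gives
$\rme^{M/2}\le1$, a contradiction.

Therefore $p=q$, and the semi-axes are read from the zeros $-1/a_i^2$ of this
function.
\end{proof}

\end{document}
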